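\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\oD}{\overline{\mathbb D}}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Levi}{\mathcal L}
\def\Re{{\sf Re}\,}
\def\Im{{\sf Im}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A converse to Lempert's theorem]{A converse to Lempert's theorem and the pluricomplex Poisson formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

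\begin{document}

\begin{abstract}
We prove that smooth Poisson densities characterize the strongly pseudoconvex domains on which Lempert's theory holds. If Demailly's pluriharmonic measure of a single point near the boundary has a $C^3$ density, then the domain is foliated by the extremal discs through that point and is diffeomorphic to a ball. If this regularity holds locally uniformly at all points, then the pluricomplex Green function is smooth, symmetric and equal to the logarithm of the Lempert function. We also answer in the negative a question of Bracci, Saracco and Trapani: their pluricomplex Poisson kernel need not reproduce pluriharmonic functions. On a complete circular domain it does so if and only if the domain is convex. More generally, on domains of circular type, their representation formula can persist under small perturbations only if the Green function is given by the Lempert function.
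\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Green function of the unit disc $\D$ with pole at $a$ is $\log|m_a|$, where $m_a(\zeta):=\frac{\zeta-a}{1-\overline a\zeta}$. Its normal derivative on $\T:=\de\D$ is the Poisson kernel $\frac{1-|a|^2}{|\zeta-a|^2}$. Every bounded planar domain with smooth boundary behaves in the same way, whatever its topology: the Green function is symmetric, and its normal derivative is a smooth kernel which reproduces harmonic functions.

Now let $D\subset\C^n$, $n\geq2$, be a bounded strongly pseudoconvex domain with $C^\infty$ boundary. Let $G_D(z,\cdot)$ be the pluricomplex Green function with pole at $z$, that is, the largest negative plurisubharmonic function which is at most $\log|\cdot-z|+O(1)$ near $z$. By results of Guan and B\l ocki \cite{Gu,Bl,Bl2}, it is $C^{1,1}$ on $\overline D\setminus\{z\}$. Denoting by $\nu_x$ the outer unit normal, we set
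\[
K_D(z,x):=\frac{\de G_D(z,\cdot)}{\de\nu_x}(x),\qquad z\in D,\ x\in\de D .
\]
Demailly's formula \cite{De}, in the form given in \cite[Section 9]{BST}, states that for every $u\in C(\overline D)$ which is plurisubharmonic in $D$,
\begin{equation}\label{Dem}
\begin{split}
(2\pi)^nu(z)={}&\int_{\de D}u(x)K_D(z,x)^n\,\omega_{\de D}(x)\\
&-\int_D|G_D(z,\cdot)|\,dd^cu\wedge(dd^cG_D(z,\cdot))^{n-1}.
\end{split}
\end{equation}
Here $\omega_{\de D}$ is a smooth volume form built from the Levi form. Thus $K_D(z,\cdot)^n$ is the density of the pluriharmonic measure of $z$.

For strongly convex domains, Lempert described these objects completely. Say that $z\in D$ is a {\sl center} of $D$ if there is a homeomorphism $\Psi:\overline{\B^n}\to\overline D$ such that:
\begin{itemize}
\item $\Psi(0)=z$, and $\Psi$ is holomorphic on each linear disc through $0$;
\item $\Psi$ lifts to a $C^\infty$ diffeomorphism between the blow-ups at $0$ and $z$;
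\item $G_D(z,\Psi(w))=\log|w|$ for all $w$.
\end{itemize}
Domains with a center are the {\sl domains of circular type} of Patrizio \cite{Pa,PS}.

\begin{theorem}[Lempert \cite{Le}]\label{Lempert}
Every point of a bounded strongly convex domain with smooth boundary is a center.
\end{theorem}

Building on this, Bracci, Patrizio and Trapani \cite{BP,BPT} constructed a smooth pluricomplex Poisson kernel for strongly convex domains. Beyond the convex case, Bedford and Demailly \cite{BD} gave strongly pseudoconvex examples where $G_D$ is not $C^2$ up to the boundary, or not symmetric. These examples leave open which domains do have smooth pluriharmonic measures. In particular, one may ask whether, as in the plane, the topology can be arbitrary.

Our first result shows that Lempert's foliation is the only source of smoothness.

\begin{theorem}\label{Thm:one}
Let $D\subset\C^n$, $n\geq2$, be a bounded strongly pseudoconvex domain with smooth boundary. There is a neighborhood $U$ of $\de D$ such that, for $z\in U\cap D$, the following are equivalent:
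\begin{enumerate}
\item $K_D(z,\cdot)$ is of class $C^3$ on $\de D$;
\item $z$ is a center of $D$.
\end{enumerate}
If they hold for one $z$, then $\overline D$ is diffeomorphic to the closed ball.
\end{theorem}

Note that (1) concerns only a function on $\de D$. Nothing is assumed in the interior or at the pole, whereas the results of \cite{Pa,PS} start from an exhaustion which is smooth on the whole blow-up. The theorem also shows that the irregularity found by Bedford and Demailly occurs on {\sl every} strongly pseudoconvex domain which is not diffeomorphic to a ball, and for {\sl every} pole near the boundary.

The Lempert function $\ell_D(z,w)$ is the infimum of $|t|$ over all holomorphic maps $\varphi:\D\to D$ with $\varphi(0)=z$ and $\varphi(t)=w$. It is symmetric, and $G_D\leq\log\ell_D$. Letting the pole vary, we obtain a converse to Theorem~\ref{Lempert}.

\begin{theorem}\label{Thm:all}
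For $D$ as above, the following are equivalent:
\begin{enumerate}
\item the functions $K_D(z,\cdot)$, $z\in D$, are of class $C^3$, with norms locally bounded in $z$;
\item every point of $D$ is a center.
\end{enumerate}
In this case $G_D$ is $C^\infty$ on $D\times\overline D$ off the diagonal, and $G_D=\log\ell_D$. In particular $G_D$ is symmetric. Moreover, any two distinct points lie on a unique extremal disc for $\ell_D$.
\end{theorem}

Next we turn to the pluricomplex Poisson kernel $\Omega_{D,x}$, $x\in\de D$, which Bracci, Saracco and Trapani \cite{BST} defined on every strongly pseudoconvex domain. It is the largest negative plurisubharmonic function with a normalized simple pole at $x$. It is continuous, and
\begin{equation}\label{pole}
\lim_{t\to1}(1-t)\,\Omega_{D,x}(\gamma(t))=-2\Re\frac1{\langle\gamma'(1),\nu_x\rangle}
\end{equation}
for every smooth curve $\gamma$ in $D$ which reaches $x$ transversally \cite[Theorem 1.2]{BST}.

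We say that {\sl the Poisson formula holds on $D$} if \eqref{Dem} remains true, for all $z$ and $u$, with $|\Omega_{D,x}(z)|$ in place of $K_D(z,x)$. By \cite[Theorem 9.3]{BST}, this is the case when $G_D$ is symmetric. That paper ends by asking whether the formula holds without symmetry. (A different property of the convex kernel, its relation with horofunctions, was shown to fail in \cite{ABF}.) The answer is negative, even for constant functions.

\begin{theorem}\label{Thm:circ}
Let $D\subset\C^n$, $n\geq 2$, be a bounded complete circular strongly pseudoconvex domain with smooth boundary. The following are equivalent:
\begin{enumerate}
\item $D$ is convex;
\item $G_D$ is symmetric;
\item the Poisson formula holds on $D$;
\item $\int_{\de D}|\Omega_{D,x}(0)|^n\omega_{\de D}(x)=(2\pi)^n$.
\end{enumerate}
\end{theorem}

The last result explains this failure. We give the set of domains the $C^\infty$ topology of their defining functions. Having a center is then an open condition (Proposition~\ref{Prop:center}).

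\begin{theorem}\label{Thm:stable}
Let $D\subset\C^n$, $n\geq 2$, be a bounded strongly pseudoconvex domain with smooth boundary which has a center. The following are equivalent:
\begin{enumerate}
\item the Poisson formula holds on every domain $D'$ close to $D$;
\item $G_{D'}$ is symmetric for every $D'$ close to $D$;
\item $G_{D'}=\log\ell_{D'}$ for every $D'$ close to $D$.
\end{enumerate}
\end{theorem}

Hence a domain for which $G_D\neq\log\ell_D$ either has no $C^3$ Poisson density at any pole near the boundary, or can be perturbed arbitrarily little so that the Poisson formula fails. We do not know whether the center, or the perturbations, can be dispensed with in Theorem~\ref{Thm:stable}. Nor do we know whether Theorem~\ref{Thm:one} holds for poles far from the boundary.

The proofs use a continuity method, which starts from the small complex geodesics near the boundary \cite{H,BFW,BST}. Its difficulty is that a stationary disc may stop computing the Green function for global reasons, while remaining locally extremal. In Section~\ref{Sec:discs} we show that this cannot happen if $G_D$ agrees with the local solution to better than second order along the disc. In Section~\ref{Sec:smooth} we derive such an agreement from the boundary data alone, by means of an estimate at the pole proved in Section~\ref{Sec:Green}. Section~\ref{Sec:formula} deals with the Poisson formula.

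\section{Estimates for the Green function}\label{Sec:Green}

From now on, $D\subset\C^n$, $n\geq2$, is a bounded strongly pseudoconvex domain with smooth boundary. Recall that $\de D$ is connected. We fix a defining function $\rho$ which is strictly plurisubharmonic near $\overline D$ and satisfies $|d\rho|=1$ on $\de D$. We write $G_z:=G_D(z,\cdot)$, $K:=K_D$ and $d^c:=i(\overline\de-\de)$. The symbol $\de\psi$ also denotes the covector $(\de\psi/\de w_j)_j$, and a dot denotes the pairing of covectors with vectors. Thus $\de G_z=K(z,\cdot)\de\rho$ on $\de D$.

By \cite{Gu,Bl,Bl2},
\begin{equation}\label{C11}
|w-z|\,|\nabla G_z(w)|+|w-z|^2|\nabla^2G_z(w)|\leq C
\end{equation}
on $\overline D\setminus\{z\}$. The constant is locally uniform in $z$; see the proof of \cite[Lemma 8.1]{BST}. Since $G_D$ is continuous \cite{De}, it follows that $K$ is continuous. The usual barriers give
\begin{equation}\label{bar}
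\big|G_z(w)-\log|w-z|\big|\leq C\ \text{ on }D,\qquad A\rho\leq G_z\leq c\rho\ \text{ near }\de D.
\end{equation}
The positive constants in \eqref{bar} are locally uniform in both $z$ and $D$. In particular $K>0$, and the function $\widehat G_z$ equal to $G_z$ in $D$ and to $A\rho$ outside is plurisubharmonic near $\overline D$.

\begin{remark}\label{Rem:ext}
The slope of the extension can be taken as close to $K$ as we wish. Let $K_1$ be a smooth function with $K_1>K(z,\cdot)$ on $\de D$. For $M$ large, $K_1\rho+M\rho^2$ is plurisubharmonic near $\de D$, and it is at most $G_z$ on the inner side. So it can replace $A\rho$.
\end{remark}

\begin{lemma}\label{Lem:cont}
Let $(D_j,z_j)\to(D,z)$. Let $V_j,V_j'$ lie in a compact subset of $\C^n\setminus\{0\}$, with $V_j-V_j'\to0$. If $\zeta_j\neq0$, $z_j+\zeta_jV_j\in\overline{D_j}$ and $z+\zeta_jV_j'\in\overline D$, then
\[
G_{D_j}(z_j,z_j+\zeta_jV_j)-G_D(z,z+\zeta_jV_j')\longrightarrow0 .
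\]
\end{lemma}

\begin{proof}
Choose affine maps $T_j$, tending to the identity, with $T_j(z_j)=z$ and $dT_j(V_j)=V_j'$. Then $\widehat G_z\circ T_j$ is plurisubharmonic on $D_j$, is at most $o(1)$ there, and has a logarithmic pole at $z_j$. Hence $\widehat G_z\circ T_j\leq G_{D_j}(z_j,\cdot)+o(1)$. The opposite inequality follows by exchanging the two domains.
\end{proof}

We need to know how fast $G_z$ approaches its tangent cone at the pole. Set
\[
\Gamma(\lambda,V):=G_z(z+\lambda V)-\log|\lambda| .
\]
By \eqref{C11}, for $V$ in a compact subset of $\C^n\setminus\{0\}$, the function $\Gamma$ is Lipschitz in $V$, uniformly for small $\lambda$.

\begin{lemma}\label{Lem:pole}
Let $V$ vary in a compact subset of $\C^n\setminus\{0\}$. There is $C>0$ such that, for small $\epsilon$ and $0<|\lambda|,|\mu|\leq\epsilon$,
\[
|\Gamma(\lambda,V)-\Gamma(\mu,V)|\leq C\epsilon .
\]
\end{lemma}

\begin{proof}
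We use Poletsky's formula \cite{Po,Ed}. It says that $G_z(w)$ is the infimum of $\sum_{\varphi(a)=z}\log|a|$ over the maps $\varphi$, holomorphic near $\oD$ and with values in $D$, such that $\varphi(0)=w$.

Let $\delta\in(0,1)$. The formula provides a disc $\varphi=z+B\psi$ in $D$, where $B$ is a finite Blaschke product and $\psi$ is holomorphic, such that $b:=B(0)$ satisfies
\[
b\,\psi(0)=\lambda V,\qquad \log|b|\leq G_z(z+\lambda V)+\delta .
\]
By the maximum principle, $|\psi|\leq\operatorname{diam}D$. By \eqref{bar}, $|b|\leq C|\lambda|$. So both $b$ and $b_1:=b\mu/\lambda$ are $O(\epsilon)$. There is therefore an automorphism $m$ of $\D$ with $m(b)=b_1$ and $|m(\zeta)-\zeta|\leq C\epsilon$ on $\oD$.

Put $B_1:=m\circ B$ and $\varphi_1:=z+B_1\psi$. Then $\varphi_1(0)=z+\mu V$ and $|\varphi_1-\varphi|\leq C\epsilon$. The function $\widehat G_z\circ\varphi_1-\log|B_1|$ is bounded above, hence extends to a subharmonic function on $\D$. It is at most $C\epsilon$ on $\T$. Evaluating at $0$ gives
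\[
G_z(z+\mu V)\leq\log|b|+\log|\mu/\lambda|+C\epsilon ,
\]
whence $\Gamma(\mu,V)\leq\Gamma(\lambda,V)+\delta+C\epsilon$. Let $\delta\to0$, and then exchange $\lambda$ and $\mu$.
\end{proof}

\section{Stationary discs and centers}\label{Sec:discs}

\subsection{Stationary pairs}
Stationary discs were introduced by Lempert \cite{Le}. We use them in the following form. For $z\in D$ and $\zeta\in\T$, let
\[
\Lambda_\zeta:=\{(V,\Xi):\ x:=z+\zeta V\in\de D,\ \ \Xi=t\zeta\,\de\rho(x)\ \text{ for some }t>0\}.
\]
This is a copy of the positive conormal bundle of $\de D$. Since the Levi form is nondegenerate, it is a totally real submanifold of $\C^{2n}$ of real dimension $2n$ \cite{We}. Moreover, $\Re(\Xi\cdot dV)=0$ on $\Lambda_\zeta$.

\begin{definition}
A {\sl stationary pair} with pole $z$ is a holomorphic map $P=(v,\xi):\D\to\C^{2n}$, smooth on $\oD$, such that $P(\zeta)\in\Lambda_\zeta$ for $\zeta\in\T$ and such that $f(\zeta):=z+\zeta v(\zeta)$ maps $\D$ into $D$.

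A {\sl Jacobi field} of $P$ is a holomorphic map $J=(h,k):\D\to\C^{2n}$, smooth on $\oD$, such that $J(\zeta)\in T_{P(\zeta)}\Lambda_\zeta$ for $\zeta\in\T$.
\end{definition}

The function $\xi\cdot f'$ is real on $\T$, hence constant. It is positive by Hopf's lemma. We call $P$ {\sl normalized} if $\xi\cdot f'=1$. Pairs can be rescaled by $\xi\mapsto c\xi$, and rotated by
\[
(v,\xi)\mapsto(\mu v(\mu\,\cdot),\overline\mu\,\xi(\mu\,\cdot)),\qquad\mu\in\T .
\]
The Jacobi field of rescaling is $(0,\xi)$. The first component of the Jacobi field of rotation is $if'$.

For Jacobi fields, the functions $\xi\cdot h$ and $k_1\cdot h_2-k_2\cdot h_1$ are purely imaginary on $\T$, hence constant. Consequently, if the columns of a square matrix $X(\zeta)$ are $2n$ Jacobi fields, then $\det X$ is constant. We call $P$ {\sl nondegenerate} if $X$ can be chosen with $\det X\neq0$.

In that case, multiplication by $X^{-1}$ turns the linearized boundary condition into the map $J\mapsto\Im J|_\T$. In H\"older spaces, this map is onto and has kernel $\R^{2n}$. By the implicit function theorem (see, {\sl e.g.}, \cite{Gl}), the stationary pairs near $P$ form a manifold of dimension $2n$, whose tangent space is the space of Jacobi fields. This manifold depends smoothly on $z$ and continuously on $D$.

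If $P$ is normalized, the normalized pairs near $P$ are therefore the small rotations of the members of a smooth family
\[
P_\tau=(v_\tau,\xi_\tau),\qquad f_\tau=z+\zeta v_\tau,\qquad \tau\in\R^{2n-2},\ |\tau|\leq r_0,
\]
with $P_0=P$. Using rotations, we arrange that $\xi\cdot\de_\tau v_\tau=0$ at $\tau=0$.

\begin{definition}
A {\sl Green leaf} is a normalized stationary pair such that $G_z(f(\zeta))=\log|\zeta|$. A Green leaf is {\sl regular} if it is nondegenerate and the multiples of $(0,\xi)$ are the only Jacobi fields whose first component vanishes somewhere on $\oD$. A regular Green leaf is {\sl stable} if $P_\tau$ is a Green leaf for all small $\tau$.
\end{definition}

On a Green leaf, $|v|$ is bounded below by \eqref{bar}, and on $\T$ we have $\xi=2\zeta K(z,f)\,\de\rho(f)$.

\subsection{The local solution}
Let $P$ be a regular Green leaf, and let $\widetilde D$ be the blow-up of $\overline D$ at $z$. Consider the map
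\[
\Phi:\oD\times\{|\tau|\leq r_0\}\to\widetilde D,\qquad\Phi(\zeta,\tau):=(f_\tau(\zeta),[v_\tau(\zeta)]).
\]
By regularity, the vectors $\de_\tau v_\tau(\zeta)|_{\tau=0}$ span $\ker\xi(\zeta)$ over $\R$, for each $\zeta\in\oD$. Also, $\xi\cdot f'=1$ and $v(0)=f'(0)$. Hence, after shrinking $r_0$, the map $\Phi$ is a local diffeomorphism, including along $\zeta=0$. We pull back the complex structure by $\Phi$ and set
\[
u:=\log|\zeta|,\qquad\Delta:=u-G_z\circ\Phi .
\]
By the Schwarz lemma and \eqref{bar}, $\Delta$ is nonnegative and bounded. For fixed $\tau$, it is superharmonic in $\zeta$ and vanishes on $\T$.

We have $\xi_\tau\cdot df_\tau/\zeta=d\zeta/\zeta+\xi_\tau\cdot d_\tau v_\tau$. The last term is purely imaginary and independent of $\zeta$. Therefore
\begin{equation}\label{du}
2\,\de u=\xi_\tau(\zeta)/\zeta,\qquad d^cu=d\arg\zeta+\beta,
\end{equation}
where $\beta$ is a one-form in the variables $\tau$ alone. In particular, $dd^cu=d\beta$ extends smoothly across $\zeta=0$ and has $\de/\de\zeta$ in its kernel.

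Near $|\zeta|=1$, the function $u$ defines a strongly pseudoconvex hypersurface. So $d\beta$ is nondegenerate in $\tau$, and the Levi form $\Levi u$ has rank $n-1$ everywhere. By continuity, $\Levi u$ is everywhere positive definite modulo $\de/\de\zeta$.

\begin{proposition}\label{Prop:barrier}
Let $P$ be a regular Green leaf. There is $\eta>0$ with the following property. Suppose that, for some $r\leq r_0/2$,
\begin{equation}\label{small}
\sup_{|\tau|=r}\Delta<\eta r^2/4 .
\end{equation}
Then $P_\tau$ is a Green leaf for $|\tau|\leq r/2$. The same holds for the corresponding pairs of every $(D',z')$ close to $(D,z)$.
\end{proposition}

\begin{proof}
Fix $|\tau_0|\leq r/2$. Set $s:=|\tau-\tau_0|^2$ and $q:=(2-|\zeta|^2)s$. Let $Y=\de/\de\zeta$, and let $Z$ lie in a fixed smooth complex complement of $Y$. The curves $\tau=\mathrm{const}$ are holomorphic, so
\[
\Levi q(Y,Y)=-s,\qquad|\Levi q(Y,Z)|\leq C\sqrt s\,|Z|,\qquad|\Levi q(Z,Z)|\leq C|Z|^2 .
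\]
Thus the Levi form of $u-\eta q$ at $aY+Z$ is at least
\[
(c-C\eta)|Z|^2-2C\eta\sqrt s\,|a||Z|+\eta s|a|^2 .
\]
This is nonnegative if $\eta$ is small, independently of $r$ and $\tau_0$. Hence $u-\eta q$ is plurisubharmonic for $\zeta\neq0$.

On $|\tau|=r$ we have $q\geq r^2/4$, so $u-\eta q<G_z\circ\Phi$ there. For $w\in D\setminus\{z\}$, let $\widetilde G(w)$ be the maximum of $G_z(w)$ and of the values of $u-\eta q$ at the finitely many points of $\Phi^{-1}(w)$ with $|\tau|\leq r$. A sheet does not contribute to this maximum near $|\tau|=r$. Therefore $\widetilde G$ is plurisubharmonic. It is negative and at most $\log|w-z|+C$, so $\widetilde G\leq G_z$. On $\tau=\tau_0$ this reads $\Delta\leq0$, as required.

Finally, the construction and the constant $\eta$ are uniform for $(D',z')$ close to $(D,z)$. By Lemma~\ref{Lem:cont}, condition \eqref{small} persists for such $(D',z')$.
\end{proof}

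\subsection{Centers}
Near a stable leaf, $G_z\circ\Phi=u$. So \eqref{du} gives
\begin{equation}\label{lift}
\xi_\tau(\zeta)=2\zeta\,\de G_z(f_\tau(\zeta)).
\end{equation}
It also shows that $\theta\mapsto f_\tau(e^{i\theta})$ is an orbit of the Reeb flow of the contact form
\[
\alpha_z:=d^cG_z|_{\de D}=K(z,\cdot)\,d^c\rho|_{\de D}.
\]
Let $\mathcal S\subset D\times\de D$ be the set of all $(z,x)$ for which some stable leaf with pole $z$ has $f(1)=x$. Regularity is an open condition among Green leaves. By Proposition~\ref{Prop:barrier}, $\mathcal S$ is therefore open.

\begin{proposition}\label{Prop:center}
A point $z$ is a center if and only if $\{z\}\times\de D\subset\mathcal S$. In this case, the stable leaves with pole $z$ form a compact family, and $\overline D$ is diffeomorphic to the closed ball. The set of pairs $(D,z)$ such that $z$ is a center of $D$ is open.
\end{proposition}

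For a fixed domain, the openness is due to Patrizio and Spiro \cite{PS}.

\begin{proof}
Suppose that $z$ is a center. For $\sigma\in\de\B^n$, put $f_\sigma(\zeta):=\Psi(\zeta\sigma)$. The function $G_z$ is smooth and plurisubharmonic off $z$, and it is harmonic along $f_\sigma$. So $f_\sigma'$ lies in the kernel of its Levi form, and $\de G_z\circ f_\sigma$ is holomorphic on $\D\setminus\{0\}$. By \eqref{C11}, formula \eqref{lift} defines a smooth family of Green leaves. For each $\zeta\in\oD$, the map $\sigma\mapsto v_\sigma(\zeta)$ is an immersion. Hence the variations of $\sigma$, together with rescaling, give $2n$ Jacobi fields which show that these leaves are regular. They are clearly stable.

Conversely, suppose that $\{z\}\times\de D\subset\mathcal S$. Then $\alpha_z$ is smooth and its Reeb flow is $2\pi$-periodic. For each $x$, there is exactly one stable leaf $f_x$ with $f_x(1)=x$, because its boundary is the Reeb orbit of $x$. This leaf depends smoothly on $x$. The resulting action of $\T$ on $\de D$ is free, since $f_x(\mu\zeta)\equiv f_x(\zeta)$ and $f_x'(0)\neq0$ force $\mu=1$.

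The map $(x,\zeta)\mapsto f_x(\zeta)$ induces a local diffeomorphism
\[
(\de D\times\oD)/\T\longrightarrow\widetilde D
\]
of compact manifolds with boundary, which is bijective between the boundaries. It is thus a one-sheeted covering, that is, a diffeomorphism. Its restriction to $\zeta=0$ identifies $\de D/\T$ with $\mathbb P^{n-1}$. Hence $\sigma(x):=f_x'(0)/|f_x'(0)|$ is an equivariant diffeomorphism onto $\de\B^n$. The formula $\Psi(\zeta\sigma(x)):=f_x(\zeta)$ now shows that $z$ is a center.

In this situation, $G_z$ has no critical points in $\overline D\setminus\{z\}$, and $G_z-\log|\cdot-z|$ is smooth on $\widetilde D$. So the small sublevel sets of $G_z$ are smooth star-shaped balls, and $\overline D$ is diffeomorphic to them. The last assertion follows from Proposition~\ref{Prop:barrier} and the compactness of $\de D$.
\end{proof}

\begin{lemma}\label{Lem:limit}
Let $P_j$ be stable leaves with poles $z_j\to z\in D$. After passing to a subsequence, $P_j$ converges in $C^\infty(\oD)$ to a Green leaf $P$ with pole $z$. Moreover, one of the following holds:
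\begin{enumerate}
\item $P$ is regular;
\item there are Jacobi fields $J_j$ of $P_j$ which converge to a Jacobi field $J\not\equiv0$ of $P$ with $J(1)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{bar}, $-C(1-|\zeta|)\leq\rho\circ f_j\leq0$. The Laplacian of $\rho\circ f_j$ dominates $c|f_j'|^2$. Jensen's formula on a disc of radius $(1-|\zeta|)/2$ gives $|f_j'(\zeta)|^2\leq C/(1-|\zeta|)$. Hence the $f_j$ are bounded in $C^{1/2}(\oD)$. By \eqref{C11} and \eqref{lift}, so are the $\xi_j$.

The regularity estimates for discs attached to a totally real submanifold \cite{Le,Ch} now bound $P_j$ in every $C^k(\oD)$. A subsequence converges smoothly, and the limit is a Green leaf by the continuity of $G_D$.

Choose a basis of Jacobi fields of $P_j$ which is orthonormal in $L^2(\T)$. By the corresponding linear estimates, a subsequence converges smoothly to $2n$ independent Jacobi fields of $P$. Let $X$ be their matrix. If $\det X=0$, the columns of $X(1)$ are dependent over $\C$. They lie in a totally real space, so they are dependent over $\R$. This gives (2).

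Suppose that $\det X\neq0$. By \eqref{lift} and \eqref{C11}, $\xi_\tau(\zeta)$ is a Lipschitz function of $v_\tau(\zeta)$ near $P_j$, with a constant independent of $j$ and $\zeta$. Hence the Jacobi fields of $P_j$ which are tangent to the normalized pairs satisfy $|k|\leq C|h|$ on $\oD$. This inequality passes to the limit. For such a field of $P$, the equality $h(\zeta)=0$ implies $J(\zeta)=0$, and so $J\equiv0$. These fields form a complement to the multiples of $(0,\xi)$. Thus $P$ is regular.
\end{proof}

\section{Smooth Poisson densities}\label{Sec:smooth}

The main step is to show that the set $\mathcal S$ is closed when $K$ is smooth.

\begin{proposition}\label{Prop:closed}
Let $z_j\to z$ in $D$, and assume that the functions $K(z_j,\cdot)$ and $K(z,\cdot)$ are bounded in $C^3(\de D)$. If $(z_j,x_j)\in\mathcal S$ and $x_j\to x$, then $(z,x)\in\mathcal S$.
\end{proposition}

\begin{proof}
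Let $P_j$ be the stable leaves with $f_j(1)=x_j$, and let $P$ be a limit given by Lemma~\ref{Lem:limit}.

\medskip
{\sl Step 1: $P$ is regular.} Let $\phi^j_\theta$ be the Reeb flow of $\alpha_{z_j}$. The stationary pairs near $P_j$ have boundary values
\[
e^{i\theta}\longmapsto\Big(e^{-i\theta}\big(\phi^j_\theta(y)-z_j\big),\ 2c\,e^{i\theta}\big(K(z_j,\cdot)\de\rho\big)\big(\phi^j_\theta(y)\big)\Big),
\]
with $y\in\de D$ near $x_j$ and $c$ near $1$. The Reeb fields are bounded in $C^2$. Differentiating in $(y,c)$, we find that every Jacobi field of $P_j$ satisfies $\sup_\T|J_j|\leq C|J_j(1)|$. This excludes case (2) of Lemma~\ref{Lem:limit}.

\medskip
{\sl Step 2: the boundary defect vanishes to third order.} Let $f_{z',\tau}$ be the local family around $P$ with pole $z'$. For $\zeta=te^{i\theta}$, set
\[
\kappa(z',\theta,\tau):=K\big(z',f_{z',\tau}(e^{i\theta})\big)\,\frac{\de}{\de t}\Big|_{t=1}\rho\big(f_{z',\tau}(te^{i\theta})\big)-1 .
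\]
This is the inner normal derivative of $\Delta(\cdot,\tau)$. The functions $\kappa(z_j,\cdot,\cdot)$ are bounded in $C^3$ and converge uniformly to $\kappa(z,\cdot,\cdot)$. So they converge in $C^2$.

For large $j$, the leaf $P_j$ is a rotation of the pair with parameters $(z_j,\tau_j)$, where $\tau_j\to0$. Since $P_j$ is stable, $\kappa(z_j,\theta,\tau)=0$ for all $\tau$ near $\tau_j$. Hence $\kappa(z,\cdot,\cdot)$ and its derivatives of order at most two vanish at $\tau=0$. By Taylor's formula,
\begin{equation}\label{cubic}
0\leq\kappa(z,\theta,\tau)\leq C|\tau|^3 .
\end{equation}

\medskip
{\sl Step 3: the interior defect.} We now work with the pole $z$. Fix $\tau$ with $|\tau|=r$ small. By the Riesz representation theorem,
\[
\Delta(\zeta,\tau)=\int_\D\log\frac1{|m_a(\zeta)|}\,d\mu(a),\qquad
\mu(\D)=\frac1{2\pi}\int_0^{2\pi}\kappa(z,\theta,\tau)\,d\theta\leq Cr^3 .
\]
The mean of $-\log|m_a|$ over any circle of radius $\epsilon$ in $\D$ is at most $\log(2/\epsilon)$. So the mean of $\Delta(\cdot,\tau)$ over any circle of radius $r^6$ in $\D$ is at most $Cr^3\log(1/r)$.

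By \eqref{C11}, we have $|\nabla_\zeta\Delta|\leq C/|\zeta|$. If $r^3\leq|\zeta|<1-r^6$, the value $\Delta(\zeta,\tau)$ therefore differs by at most $Cr^3$ from the mean over the circle of radius $r^6$ around $\zeta$. If $|\zeta|\geq1-r^6$, then $\Delta(\zeta,\tau)\leq Cr^6$. Thus
\begin{equation}\label{defect}
\Delta(\zeta,\tau)\leq Cr^3\log(1/r)
\end{equation}
whenever $|\zeta|\geq r^3$.

For $0<|\zeta|\leq r^3$, write $\Delta(\zeta,\tau)=-\Gamma(\zeta,v_\tau(\zeta))$. By Lemma~\ref{Lem:pole} and the Lipschitz continuity of $\Gamma$ in its second variable,
\[
|\Delta(\zeta,\tau)-\Delta(r^3,\tau)|\leq Cr^3 .
\]
So \eqref{defect} holds for all $\zeta$. For small $r$ it implies \eqref{small}, and $P$ is stable by Proposition~\ref{Prop:barrier}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:one}]
If $z$ is a center, then $G_z=\log|\Psi^{-1}|$ is smooth up to the boundary. So (2) implies (1).

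For the converse, fix $p\in\de D$. By \cite[Theorem 2.6]{BFW} (see also \cite[Section 4.3]{BST}), we can apply a biholomorphism, smooth up to the boundary, after which the following holds. There are a smooth bounded strongly convex domain $W\supset D$ and a neighborhood $N$ of $p$ with $D\cap N=W\cap N$. Conditions (1) and (2) are invariant under such a map.

Let $z\in D$ be close to $p$, and let $f$ be the complex geodesic of $W$ through $z=f(0)$ in a complex tangential direction. By Huang's preservation principle \cite{H}, $f(\oD)\subset N$. By Theorem~\ref{Lempert} and Proposition~\ref{Prop:center}, $f$ is a stable leaf of $W$. The nearby leaves of $W$ lie in $N$ too, and for them
\[
\log|\zeta|=G_W(z,f_\tau(\zeta))\leq G_D(z,f_\tau(\zeta))\leq\log|\zeta| .
\]
Hence $f$ is a stable leaf of $D$.

Thus the set of $x\in\de D$ with $(z,x)\in\mathcal S$ is nonempty and open. If (1) holds, it is also closed, by Proposition~\ref{Prop:closed} with $z_j=z$. As $\de D$ is connected, Proposition~\ref{Prop:center} shows that $z$ is a center and that $\overline D$ is diffeomorphic to the ball. The set $U$ is the union of the neighborhoods obtained as $p$ varies.
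\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:all}]
Assume (1), and change coordinates as in the previous proof. Then $\mathcal S$ is nonempty and open. By Proposition~\ref{Prop:closed}, it is closed in $D\times\de D$. So $\mathcal S=D\times\de D$, and every point is a center.

Assume (2). The local families depend smoothly on the pole, and they consist of Green leaves by Proposition~\ref{Prop:barrier}. Hence $G_D$ is smooth on $D\times\overline D$ off the diagonal, which gives (1). Every $w\neq z$ has the form $f(t)$ for a Green leaf with pole $z$. Therefore $\log\ell_D(z,w)\leq\log|t|=G_D(z,w)$, and equality holds.

Finally, let $\varphi$ be an extremal disc for $(z,w)$ with $\varphi(0)=z$. By the maximum principle, $G_z\circ\varphi=\log|\zeta|$. So $\varphi$ is tangent to the kernel of the Levi form of $G_z$. Its image lies in a single leaf, and $\varphi$ is a rotation of $f$.
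\end{proof}

\section{The Poisson formula}\label{Sec:formula}

We shall use the Poisson formula through the following property:
\begin{itemize}
\item[(P)] for every $x\in\de D$, the function $z\mapsto-K(z,x)$ is plurisubharmonic.
\end{itemize}

\begin{lemma}\label{Lem:P}
If the Poisson formula holds on $D$, then so does {\rm(P)}.
\end{lemma}

\begin{proof}
Every smooth function on $\de D$ is the restriction of a difference of smooth plurisubharmonic functions. Comparing the Poisson formula with \eqref{Dem}, we find for each $z$ that $K(z,x)=|\Omega_{D,x}(z)|$ for almost every $x$. Both sides are continuous in $z$. So for almost every $x$ we have $-K(\cdot,x)=\Omega_{D,x}$ on $D$. The remaining $x$ are covered by the continuity of $K$.
\end{proof}

\subsection{The second variation}
Let $\varphi$ be a holomorphic disc in $D$, smooth on $\oD$, with $\varphi(1)\in\de D$. Put
\[
\gamma(\varphi):=\frac{\de}{\de t}\Big|_{t=1}\rho(\varphi(t))=\langle\varphi'(1),\nu_{\varphi(1)}\rangle>0 .
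\]
We call a stationary pair {\sl totally extremal} if $\gamma(\varphi)\geq\gamma(f)$ whenever $\varphi(1)=f(1)$ and $\varphi(a)=f(a)$ for some $a\in\D$.

\begin{lemma}\label{Lem:geo}
If {\rm(P)} holds, then every Green leaf is totally extremal, and its disc $f$ is injective on $\oD$.
\end{lemma}

\begin{proof}
Let $\varphi(1)=f(1)$ and $\varphi(a)=f(a)$. The inequality $G_D(f(a),\varphi(\zeta))\leq\log|m_a(\zeta)|$ gives
\begin{equation}\label{Julia}
K(f(a),f(1))\,\gamma(\varphi)\geq\frac{1-|a|^2}{|1-a|^2}.
\end{equation}
Take $\varphi=f$. By (P), the left side is superharmonic in $a$. The right side is harmonic, and equality holds at $a=0$. So equality holds for all $a$. Comparing with \eqref{Julia} for a general $\varphi$, we see that the pair is totally extremal.

The same argument applies to every rotation of $f$. It shows that, for $\zeta\in\T$, the function $a\mapsto K(f(a),f(\zeta))$ is a multiple of the Poisson kernel with pole $\zeta$. These kernels are pairwise non-proportional, and they separate the points of $\D$. Hence $f$ is injective on $\T$ and on $\D$.
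\end{proof}

For a real function $\psi$, let $\psi''$ be its holomorphic Hessian. Let
\[
\Hs\psi(Y):=\Levi\psi(Y,Y)+\Re\psi''(Y,Y)
\]
be the quadratic term of its Taylor expansion.

Consider a normalized stationary pair, with $\xi=t\zeta\,\de\rho(f)$ on $\T$. Call a holomorphic map $g:\D\to\C^n$ {\sl admissible} if it is smooth on $\oD$ and $\xi\cdot g=0$. For admissible maps, we define
\[
\|g\|^2:=\int_\T t\,\Levi\rho(g,g)\,d\theta,\qquad\mathcal B(g_1,g_2):=\int_\T t\,\zeta^2\rho''(g_1,g_2)\,d\theta,
\]
\[
Q(g):=\int_\T t\,\Hs\rho(\zeta g)\,d\theta=\|g\|^2+\Re\mathcal B(g,g).
\]
The derivatives of $\rho$ are evaluated at $f(\zeta)$. These forms do not depend on the defining function. For related second variation formulas, see Pang \cite{Pang}.

\begin{lemma}\label{Lem:second}
For a totally extremal pair, $Q(g)\geq0$ and $|\mathcal B(g,g)|\leq\|g\|^2$ for every admissible $g$.
\end{lemma}

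\begin{proof}
Fix $a\in\D$ and $\delta>0$. Set
\[
h:=(\zeta-a)(\zeta-1)g,\qquad w:=t\,\Hs\rho(h)+\delta|\zeta-1|^2 .
\]
Let $b$ be the holomorphic function with $b(1)=0$ and $2\Re b=-w/|\zeta-a|^2$ on $\T$. Define
\[
\varphi:=f+\epsilon h+\epsilon^2(\zeta-a)(1-\overline a\zeta)\,b\,f' .
\]
On $\T$ we have $t\,\de\rho\cdot f'=1/\zeta$ and $\de\rho\cdot h=0$. Therefore
\[
t\,\rho(\varphi)=-\epsilon^2\delta|\zeta-1|^2+O(\epsilon^3|\zeta-1|^2)\leq0
\]
for small $\epsilon$. By the maximum principle, $\varphi(\D)\subset D$. Moreover, $\varphi$ agrees with $f$ at $a$ and at $1$, and
\[
\gamma(\varphi)=\gamma(f)\big(1+\epsilon^2|1-a|^2\,\Re b'(1)\big).
\]
Hence $\Re b'(1)\geq0$. Since $w$ vanishes to second order at $1$, Poisson's integral gives
\[
\Re b'(1)=\frac1{2\pi}\int_\T\frac{w\,d\theta}{|\zeta-a|^2|\zeta-1|^2}.
\]
Letting $\delta\to0$, we obtain $\|g\|^2-\Re\int_\T t\,\zeta^2m_a\,\rho''(g,g)\,d\theta\geq0$.

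As $a\to1$, the functions $m_a$ tend to $-1$ boundedly on $\T\setminus\{1\}$. So $Q(g)\geq0$. Multiplying $g$ by unimodular constants gives the second inequality.
\end{proof}

\subsection{Circular domains}

\begin{proof}[Proof of Theorem~\ref{Thm:circ}]
The implication (1)$\Rightarrow$(2) is due to Lempert \cite{Le} in the strongly convex case, and follows in general by exhaustion. The implication (2)$\Rightarrow$(3) is \cite[Theorem 9.3]{BST}. For (3)$\Rightarrow$(4), take $u\equiv1$.

Assume (4). Let $\mathfrak m$ be the Minkowski functional of $D$. It is smooth off the origin by Hopf's lemma, and $G_0=\log\mathfrak m$. For $x\in\de D$, the disc $f(\zeta)=\zeta x$ is a Green leaf, with constant $\xi=\de(\mathfrak m^2)(x)$. Moreover, $K(0,x)=1/\gamma(f)$.

By \eqref{pole} and the Phragm\'en--Lindel\"of theorem in $\D$ \cite[Lemma 5.2]{BPT}, every disc $\varphi$ with $\varphi(1)=x$ satisfies
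\begin{equation}\label{PL}
\Omega_{D,x}(\varphi(\zeta))\leq-\frac1{\gamma(\varphi)}\,\frac{1-|\zeta|^2}{|1-\zeta|^2}.
\end{equation}
In particular, $|\Omega_{D,x}(0)|\geq K(0,x)$. By \eqref{Dem}, $\int_{\de D}K(0,x)^n\omega_{\de D}=(2\pi)^n$. So (4) forces $|\Omega_{D,x}(0)|=K(0,x)$ for almost every $x$. For such an $x$, the maximum principle gives equality in \eqref{PL} for $\varphi=f$ and all $\zeta$. Comparing with \eqref{PL} for other discs, we see that $f$ is totally extremal.

Apply Lemma~\ref{Lem:second} to a constant $g\in T^\C_x\de D$, using the defining function $\mathfrak m^2-1$. By rotation invariance, we get $\Hs(\mathfrak m^2)(g)\geq0$ at $x$. By continuity, this holds for all $x\in\de D$. By homogeneity, the Hessian of $\mathfrak m^2$ at $x$ is positive on $\C x$, and it has no mixed terms between $\C x$ and $T^\C_x\de D$. Hence $\mathfrak m^2$ is convex, and so is $D$.
\end{proof}

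\begin{example}
The domain
\[
D=\{w\in\C^2:\ |w_1|^4+7|w_1w_2|^2+|w_2|^4<1\}
\]
is strongly pseudoconvex, because $w\mapsto(w_1^2,\sqrt7\,w_1w_2,w_2^2)$ is an immersion off the origin. It is not convex, since the Hessian of the quartic at $(1,1)$ equals $-4$ in the tangential direction $(1,-1)$. The proof above gives
\[
\int_{\de D}|\Omega_{D,x}(0)|^n\omega_{\de D}(x)>(2\pi)^n,\qquad n=2 .
\]
So the pluricomplex Poisson kernel does not reproduce the constant $1$.
\end{example}

\subsection{Perturbations}
The next result rests on a perturbation of the boundary which one pole does not detect, but the other poles on the same disc do.

\begin{proposition}\label{Prop:pert}
Suppose that $\de D$ is real analytic and that {\rm(P)} holds on all domains close to $D$. Then no Green leaf of $D$ has a Jacobi field $J\not\equiv0$ with $J(1)=0$.
\end{proposition}

\begin{proof}
Suppose that a Green leaf $(v,\xi)$ with pole $z$ has such a field $J=(h,k)$.

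\medskip
{\sl Step 1: there is an admissible $g_0$ with $Q(g_0)=0$ and $g_0(0)\neq0$.} The constant $\xi\cdot h$ vanishes. Also $h\not\equiv0$, since otherwise $k$ would be a constant multiple of $\xi$. Linearizing the relation $\xi=t\zeta\,\de\rho(f)$, we find on $\T$
\[
k\cdot h=t\big(\Levi\rho(h,h)+\zeta^2\rho''(h,h)\big).
\]
Write $h=(\zeta-1)g$. Divide by $|\zeta-1|^2=-(\zeta-1)^2/\zeta$ and integrate over $\T$. The left side becomes a holomorphic function which vanishes at $0$, so its integral is zero. Thus $\mathcal B(g,\zeta g)=\|g\|^2$.

Write $g=\zeta^jg_1$ with $g_1(0)\neq0$, and set $g_2:=\zeta^{2j+1}g_1$ and $g_\pm:=g_1\pm g_2$. Then $\mathcal B(g_1,g_2)=\|g_1\|^2=\|g_2\|^2$. Hence
\[
\mathcal B(g_+,g_+)-\mathcal B(g_-,g_-)=\|g_+\|^2+\|g_-\|^2 .
\]
By Lemmas~\ref{Lem:geo} and~\ref{Lem:second}, this forces $\mathcal B(g_+,g_+)=\|g_+\|^2$. We take $g_0:=ig_+$.

\medskip
{\sl Step 2: an auxiliary plurisubharmonic function.} By the reflection principle, $f$ and $\xi$ extend holomorphically across $\T$. By Lemma~\ref{Lem:geo} and Hopf's lemma, $f$ parametrizes a closed smooth complex curve in a Stein neighborhood of $\overline D$. Cartan's Theorem B gives holomorphic functions $F$ and $S$ on this neighborhood such that
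\[
F\circ f=\zeta,\qquad\de F\circ f=\xi,\qquad S\circ f=0,\qquad\big(\de S(z)\cdot g_0(0)\big)^2=-1 .
\]
The last condition can be met because $g_0(0)$ is not tangent to the curve. Set
\[
u^*:=\tfrac12\log|F^2+S^2| .
\]
This function is plurisubharmonic, it is at most $\log|w-z|+C$, and $u^*\circ f=\log|\zeta|$. On $f(\T)$ we have $du^*=K(z,\cdot)\,d\rho$. Since $\de F\cdot g_0=0$ along $f$,
\[
2\,\Hs u^*(\zeta g_0)=\Re\big(\zeta F''(g_0,g_0)+(\de S\cdot g_0)^2\big)\quad\text{on }\T .
\]
The expression in parentheses is holomorphic in $\zeta$ and equals $-1$ at $0$. Therefore
\begin{equation}\label{neg}
\int_\T2\,\Hs u^*(\zeta g_0)\,d\theta=-2\pi .
\end{equation}

\medskip
{\sl Step 3: the perturbed domain.} Let $d$ be the distance to $f(\T)$. Let $\widetilde K>0$ be a smooth function equal to $K(z,\cdot)=t/2$ on $f(\T)$. Near $f(\T)$, put
\[
\chi_0:=u^*/\widetilde K-\rho+\epsilon d^2 .
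\]
Then $\chi_0=O(d^2)$. By \eqref{neg} and Step 1, we can fix $\epsilon>0$ so small that
\begin{equation}\label{neg2}
\int_\T t\,\Hs\chi_0(\zeta g_0)\,d\theta=-2\pi-Q(g_0)+O(\epsilon)<0 .
\end{equation}

Let $0<\epsilon_1\ll\epsilon$. By Remark~\ref{Rem:ext}, $G_z$ has a plurisubharmonic extension $\widehat G$ to a neighborhood of $\overline D$ such that
\[
\widehat G\leq\widetilde K\rho+\epsilon_1|\rho|
\]
on some neighborhood $N$ of $f(\T)$. Choose a smooth function $\chi$ on $\C^n$ which equals $\chi_0$ near $f(\T)$, is at least $\chi_0$ on $N$, and equals a large positive constant outside $N$. For small $\lambda>0$, set
\[
D_\lambda:=\{\rho+\lambda\chi<0\}.
\]
We claim that $\widehat G+\lambda u^*\leq0$ on $\de D_\lambda$.

Outside $N$, we have $\widehat G\leq c\rho=-c\lambda\chi$, so the claim holds if the constant is large enough. On $N\cap\de D_\lambda$, we have $\rho\leq-\lambda\chi_0$ and $u^*=\widetilde K(\chi_0+\rho-\epsilon d^2)$. The function $s\mapsto\widetilde Ks+\epsilon_1|s|$ is increasing. Hence
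\[
\widehat G+\lambda u^*\leq\lambda\big(\epsilon_1|\chi_0|+\widetilde K\rho-\epsilon\widetilde Kd^2\big)\leq\lambda\big(C\epsilon_1+C\lambda-\epsilon\widetilde K\big)d^2\leq0 .
\]
This proves the claim.

It follows that $(\widehat G+\lambda u^*)/(1+\lambda)\leq G_{D_\lambda}(z,\cdot)$. Along $f$, the left side equals $\log|\zeta|$. Since $\chi$ and $d\chi$ vanish on $f(\T)$, the pair $(v,\xi)$ is stationary for $D_\lambda$. So it is a Green leaf of $D_\lambda$.

For small $\lambda$, the domain $D_\lambda$ satisfies (P). By Lemmas~\ref{Lem:geo} and~\ref{Lem:second}, its second variation along $f$ is nonnegative. But at $g_0$ this second variation equals
\[
Q(g_0)+\lambda\int_\T t\,\Hs\chi_0(\zeta g_0)\,d\theta ,
\]
which is negative by \eqref{neg2}. This is a contradiction.
\end{proof}

\begin{corollary}\label{Cor:analytic}
Suppose that $\de D$ is real analytic, that $D$ has a center, and that {\rm(P)} holds on all domains close to $D$. Then every point of $D$ is a center.
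\end{corollary}

\begin{proof}
The set of centers is nonempty and open, so it suffices to show that it is closed. Let $z_j\to z\in D$ be centers, and let $x\in\de D$. By Lemma~\ref{Lem:limit} and Proposition~\ref{Prop:pert}, a subsequence of the stable leaves associated with $(z_j,x)$ converges to a regular Green leaf $P$.

Consider the local family $P_{z',\tau}$, $|\tau|<r_0$, around $P$. For large $j$, the set of $\tau$ for which $P_{z_j,\tau}$ is a stable leaf is nonempty and open. It is also closed, since the stable leaves of a center form a compact family. So $P_{z_j,\tau}$ is a Green leaf for all $|\tau|<r_0$. Letting $j\to\infty$, we see that the same is true of $P_{z,\tau}$. Hence $(z,x)\in\mathcal S$. As $x$ is arbitrary, $z$ is a center by Proposition~\ref{Prop:center}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:stable}]
The implication (3)$\Rightarrow$(2) holds because $\ell_{D'}$ is symmetric. The implication (2)$\Rightarrow$(1) is \cite[Theorem 9.3]{BST}.

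Assume (1). By Proposition~\ref{Prop:center} and Lemma~\ref{Lem:P}, there is an open neighborhood $\mathcal U$ of $D$ in which every domain has a center and satisfies (P). Let $D'\in\mathcal U$, and choose domains $D_j\in\mathcal U$ with real analytic boundary which converge to $D'$. By Corollary~\ref{Cor:analytic} and Theorem~\ref{Thm:all}, $G_{D_j}=\log\ell_{D_j}$.

Fix distinct points $z,w\in D'$. By Lemma~\ref{Lem:cont}, $G_{D_j}(z,w)\to G_{D'}(z,w)$. A subsequence of the extremal discs of $D_j$ for $(z,w)$ converges to a disc in $\overline{D'}$ through $z$ and $w$. This disc lies in $D'$ by the maximum principle. Hence $\log\ell_{D'}(z,w)\leq G_{D'}(z,w)$, and (3) follows.
\end{proof}

\end{document}
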